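\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}

\title{A direct proof of the reduction theorem for symmetric solutions of the $N$-vortex problem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Azpeitia and Garc\'ia-Naranjo showed that the motion of $N$ identical point vortices on the sphere reduces to one degree of freedom when the vortices fill an orbit of a dihedral or polyhedral rotation group, possibly together with an invariant set of points on the rotation axes. We give a short proof of all parts of their theorem, including its regularised version at collisions. One equivariance identity and the chain rule take the place of discrete symplectic reduction, and all the groups are treated at once.
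\end{abstract}

\section{Introduction}

In suitable units, $N$ point vortices of equal strength at positions $v_1,\dots,v_N$ on the unit sphere $S^2\subset\R^3$ move according to
\begin{equation}\label{E}
\dot v_j=\sum_{i\neq j}\frac{v_i\times v_j}{|v_i-v_j|^2},\qquad j=1,\dots,N;
\end{equation}
see Newton \cite{Newton}. Many of the known special solutions come from symmetry. Lim, Montaldi \& Roberts \cite{LMR} used it to find relative equilibria, and Tokieda \cite{Tokieda} and Souli\`ere \& Tokieda \cite{ST} to find periodic motions.

Garc\'ia-Azpeitia \& Garc\'ia-Naranjo \cite{GG} developed the ideas of \cite{Tokieda,ST} into a general reduction theorem, \cite[Theorem 3.5]{GG}, from which they obtained nonlinear oscillations about the five platonic solids. Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo \& Lessard \cite{CGGL} proved an analogue for cyclic groups, and Pomaro \cite{Pomaro} has recently applied the theorem to $24$ and $60$ vortices. These three papers all obtain the reduced system from the fixed point set of a finite subgroup of $S_N\times\SO(3)$, where $S_N$ permutes the vortices. The proof in \cite{GG}, to which \cite{Pomaro} refers, is the only complete proof of the full theorem that we know.

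\subsection*{Goals of the paper}

Our aim is to simplify that proof. It constructs a morphism from the rotation group into $S_N$, analyses the connected components of the associated fixed point set, applies discrete symplectic reduction \cite{Marsden}, and pulls back the symplectic form. Two coset decompositions and a computation with dihedral matrices then give the reduced Hamiltonian and the centre of vorticity. We need none of these steps. The only results that we assume are the chain rule and the basic existence, uniqueness and continuation theorems for ordinary differential equations.

\subsection*{Summary of results}

Theorem \ref{th:main} is \cite[Theorem 3.5]{GG}, and Corollary \ref{cor:reg} is its extension to collisions, stated in \cite[Remark 3.7]{GG}.

We regard a configuration as a set of points, and the gradient of the energy as a vector $E(x)$ attached to each point $x$ of the set. If a rotation $g$ preserves the set, then
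\[
E(gx)=gE(x).
\]
This identity does three things. It makes the vortices of an orbit move in step, it keeps a vortex on a rotation axis at rest, and it makes all the terms in the chain rule for the reduced Hamiltonian equal. Together these facts are the reduction.

The ingredients are not new. The symmetric ansatz is credited in \cite{GG} to \cite{Tokieda,ST}. The argument for a point on an axis is the classical reason why symmetric configurations are in equilibrium under every force law; see Leech \cite{Leech} and Cohn, Elkies, Kumar \& Sch\"urmann \cite{CEKS}. Our argument for the centre of vorticity is the fixed vector argument used for the centre of mass of $n$ bodies by Constantineau, Garc\'ia-Azpeitia \& Lessard \cite[Lemma 1]{CGL}. Items (iii) and (iv) are proved by shortened forms of the computations in \cite{GG}. What we contribute is the observation that these elementary arguments suffice for the whole theorem.

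\subsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation and records how the energy and its gradient behave under rotations. Section \ref{sec:symm} states and proves the theorem, and then treats collisions.

\section{Preliminaries: the energy, its gradient and their symmetries}
\label{sec:prelim}

Let $\omega$ be the area form of $S^2$, so $\omega_u(b,c)=u\cdot(b\times c)$. For $\lambda>0$, the Hamiltonian vector field $Y$ of a function $\varphi$ on $(S^2,\lambda\omega)$, defined by $\lambda\omega(Y,\cdot)=d\varphi$, is
\begin{equation}\label{eq:hamfield}
Y(u)=-\frac1\lambda\,u\times\nabla\varphi(u).
\end{equation}
Indeed, $\omega_u(-u\times\nabla\varphi,b)=\nabla\varphi\cdot b$ for $b\perp u$. Gradients are Euclidean. The cross product removes the radial component, so any smooth extension of $\varphi$ may be used, and we always extend a function by its defining formula.

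Let $M=(S^2)^N$, and let $\Delta\subset M$ be the set of \defn{collisions}, where two entries coincide. On $M\setminus\Delta$, Eqs.~\eqref{E} read
\begin{equation}\label{eq:motion}
\dot v_j=X_j(v):=-v_j\times\nabla_{v_j}H(v),\qquad
H(v)=-\frac12\sum_{i<j}\ln|v_i-v_j|^2 .
\end{equation}
We write $X=(X_1,\dots,X_N)$. The \defn{centre of vorticity} of $v\in M$ is $J(v)=v_1+\dots+v_N$.

\subsection{Symmetries}

For $v\notin\Delta$, the value $H(v)$ depends only on the set $P=\{v_1,\dots,v_N\}$. We denote it by $H(P)$, and use the same notation for finite sets of any size. Differentiation gives
\begin{equation}\label{eq:field}
\nabla_{v_j}H(v)=E_P(v_j),\qquad\text{where}\quad
E_P(x):=\sum_{y\in P\setminus\{x\}}\frac{y-x}{|y-x|^2}.
\end{equation}
A rotation $a\in\SO(3)$ is linear and preserves distances, so
\begin{equation}\label{eq:rot}
H(aP)=H(P),\qquad E_{aP}(ax)=aE_P(x)\quad(x\in P).
\end{equation}
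We also use that $ab\times ac=a(b\times c)$, and that a rotation other than the identity $e$ fixes only the vectors on its axis.

\section{Symmetric solutions}
\label{sec:symm}

\subsection{Symmetric configurations: notation}

Let $K<\SO(3)$ be a dihedral group $\mathbb D_n$ with $n\geq2$, or the tetrahedral, octahedral or icosahedral group $\mathbb T,\mathbb O,\mathbb I$. Each of these contains non-trivial rotations about two different axes. Let $\mathcal F[K]$ be the finite set of points of $S^2$ fixed by some $g\in K\setminus\{e\}$, and put $U=S^2\setminus\mathcal F[K]$. Fix a $K$-invariant subset $F\subset\mathcal F[K]$, possibly empty, and let $m=|K|$ and $N=m+|F|$.

\begin{definition}[\cite{GG}]
Given orderings $K_o=(g_1=e,g_2,\dots,g_m)$ of $K$ and $F_o=(f_{m+1},\dots,f_N)$ of $F$, set
\[
\rho(u)=(g_1u,\dots,g_mu,f_{m+1},\dots,f_N),\qquad M_{(K_o,F_o)}=\rho(S^2).
\]
The \defn{reduced Hamiltonian} is $h=H\circ\rho$, and the \defn{reduced system} is
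\begin{equation}\label{eq:reduced}
\dot u=Y(u):=-\frac1m\,u\times\nabla h(u).
\end{equation}
\end{definition}

The entries of $\rho(u)$ form the $K$-invariant set
\[
P_u=Ku\cup F .
\]
This set has $N$ elements exactly when $u\in U$. Indeed, if $u\in\mathcal F[K]$ then $|Ku|<m$. If $u\in U$ then $|Ku|=m$, and $Ku$ misses $F$ because $gu\in F$ would give $u\in F\subset\mathcal F[K]$. Hence $\rho(u)\notin\Delta$ if and only if $u\in U$, and $h$ and $Y$ are smooth on $U$.

\subsection{The reduction theorem}

As in \cite{GG}, the statements about $h$ and about flows are first understood away from collisions. Subsection \ref{sec:reg} removes this restriction.

\begin{theorem}[Garc\'ia-Azpeitia \& Garc\'ia-Naranjo]\label{th:main}
Let $K$, $F$, $K_o$ and $F_o$ be as above.
\begin{enumerate}
\item $M_{(K_o,F_o)}$ is an embedded $2$-sphere in $M$, and the flow of \eqref{eq:motion} preserves it.

\item The system \eqref{eq:reduced} is the Hamiltonian system of $h$ on $(S^2,m\omega)$ and is integrable. The map $\rho$ conjugates its flow to the flow of \eqref{eq:motion} on $M_{(K_o,F_o)}$: a curve $u(t)$ solves \eqref{eq:reduced} if and only if $\rho(u(t))$ solves \eqref{eq:motion}.

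\item Let $K\leq K_1\leq N(K)$, where $N(K)$ is the normaliser of $K$ in $\SO(3)$. If $K_1$ preserves $F$, then $h$ is $K_1$-invariant and \eqref{eq:reduced} is $K_1$-equivariant. One may always take $K_1=K$, and one may take $K_1=N(K)$ when $F=\emptyset$.

\item With the constant $c=H(F)$,
\begin{equation}\label{eq:h}
h(u)=-\frac m4\sum_{j=2}^m\ln|u-g_ju|^2-\frac m2\sum_{j=m+1}^N\ln|u-f_j|^2+c .
\end{equation}

\item $J$ vanishes on $M_{(K_o,F_o)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) and (ii). The set $M_{(K_o,F_o)}$ is the graph of a smooth map over the first factor of $M$, so $\rho$ is an embedding of $S^2$.

Fix $u\in U$ and write $E=E_{P_u}$. Every $g\in K$ preserves $P_u$, so \eqref{eq:rot} gives
\begin{equation}\label{eq:key}
E(gx)=gE(x),\qquad g\in K,\ x\in P_u .
\end{equation}
By the chain rule, \eqref{eq:field} and \eqref{eq:key},
\begin{equation}\label{eq:chain}
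\nabla h(u)=\sum_{j=1}^m g_j^{T}E(g_ju)=mE(u),\qquad\text{so}\quad Y(u)=-u\times E(u).
\end{equation}
For $j\leq m$ it follows that $X_j(\rho(u))=-g_ju\times g_jE(u)=g_jY(u)$. For $j>m$, choose $g\in K\setminus\{e\}$ with $gf_j=f_j$. By \eqref{eq:key}, $g$ fixes $E(f_j)$, which is therefore parallel to $f_j$. So $X_j(\rho(u))=-f_j\times E(f_j)=0$. Altogether,
\begin{equation}\label{eq:related}
X(\rho(u))=\bigl(g_1Y(u),\dots,g_mY(u),0,\dots,0\bigr)=D\rho(u)\,Y(u).
\end{equation}
Since $D\rho$ is injective, $\rho(u(t))$ solves \eqref{eq:motion} if and only if $u(t)$ solves \eqref{eq:reduced}.

By \eqref{eq:hamfield}, $Y$ is the Hamiltonian vector field of $h$ for $m\omega$. It has one degree of freedom and the non-constant analytic first integral $h$, so it is integrable. The terms of $H$ are bounded below, so $h\to+\infty$ at $\mathcal F[K]$. The level sets of $h$ in $U$ are thus compact, and solutions $u(t)$ exist for all time. By uniqueness, $\rho(u(t))$ is the solution of \eqref{eq:motion} through $\rho(u(0))$, which proves the invariance.

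\medskip\noindent
(iii) For $a\in K_1$ we have $Ka=aK$ and $aF=F$, so $P_{au}=aP_u$. In particular $a$ preserves $U$. Now \eqref{eq:rot} and \eqref{eq:chain} give $h(au)=h(u)$ and $Y(au)=aY(u)$.

\medskip\noindent
(iv) The vortices other than $gu$ lie at the points $gku$ with $k\in K\setminus\{e\}$ and $gf$ with $f\in F$. Summing over $g$ counts each pair in $Ku$ twice and each mixed pair once, so
\[
h(u)=H(F)-\sum_{g\in K}\Bigl(\frac14\sum_{k\neq e}\ln|gu-gku|^2+\frac12\sum_{f\in F}\ln|gu-gf|^2\Bigr).
\]
As $g$ is an isometry, the bracket does not depend on $g$. This is \eqref{eq:h}.

\medskip\noindent
(v) For any $u\in S^2$, each element of $K$ permutes the entries of $\rho(u)$, and so fixes their sum $J(\rho(u))$. This vector therefore lies on two different axes, and is zero.
\end{proof}

\begin{remark}
The existence of two different axes was used only in (v), so (i)--(iv) hold for every non-trivial finite subgroup of $\SO(3)$.
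\end{remark}

\subsection{Regularisation at collisions}
\label{sec:reg}

Following \cite[Section 3.3]{GG}, replace $H$ and $h$ by the polynomials
\[
\tilde H(v)=\prod_{i<j}|v_i-v_j|^2,\qquad \tilde h=\tilde H\circ\rho ,
\]
which equal $\exp(-2H)$ and $\exp(-2h)$ away from collisions. Let $\tilde X$ and $\tilde Y$ be the vector fields obtained by making this replacement in \eqref{eq:motion} and \eqref{eq:reduced}. They are smooth on the compact manifolds $M$ and $S^2$, so their flows are complete.

\begin{corollary}\label{cor:reg}
Items (i)--(iii) and (v) of Theorem \ref{th:main} hold for $\tilde X$, $\tilde Y$ and $\tilde h$ on all of $M_{(K_o,F_o)}$ and $S^2$. Item (iv) becomes
\[
\tilde h(u)=\exp(-2c)\prod_{j=2}^m|u-g_ju|^{m}\prod_{j=m+1}^N|u-f_j|^{2m}.
\]
\end{corollary}

\begin{proof}
Away from collisions, $\tilde X=-2\tilde HX$ and $\tilde Y=-2\tilde hY$. Multiplying \eqref{eq:related} by $-2\tilde h(u)$ gives $\tilde X(\rho(u))=D\rho(u)\,\tilde Y(u)$ on $U$. Since $U$ is dense, this holds on $S^2$, and (i) and (ii) follow as before. The identities $\tilde h(au)=\tilde h(u)$ and $\tilde Y(au)=a\tilde Y(u)$, and the exponential form of \eqref{eq:h}, likewise extend from $U$ to $S^2$ by continuity. Item (v) was proved for all $u\in S^2$.
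\end{proof}

The positive factor $\exp(-2c)$ is dropped in \cite{GG}, which only rescales time by a constant.

\end{document}
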